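# A short proof of the quantitative Navier–Stokes limit of the Boltzmann equation on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Briant's theorem on the incompressible Navier–Stokes–Fourier limit of the cutoff Boltzmann equation on the torus. It consists of one energy estimate for each Fourier mode, one exact moment identity, and two explicit correctors. The spectral decomposition of the linearized equation is not used. The proof also improves the rate $\sqrt{\varepsilon|\ln\varepsilon|}$ to the optimal rate $\varepsilon$, and the rate $\varepsilon^{\min(\delta,1/2)}$ to $\varepsilon^\delta$.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$, $x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $v\in\mathbb R^d$ and $0<\varepsilon\le1$. Let $\mu$ be the standard Gaussian, $M=\mu^{1/2}$ and $T=v\cdot\nabla_x$. The collision kernel is
$$B=|v-v_*|^\gamma\, b\Big(\sigma\cdot\frac{v-v_*}{|v-v_*|}\Big),\qquad 0\le\gamma\le1,\quad 0\le b\in L^\infty .$$
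With the usual notation $v',v'_*=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, put
$$\mathcal C(\varphi;f,g)=\iint B\,\varphi_*\,(f'_*g'-f_*g)\,dv_*\,d\sigma,$$
$$\Gamma(f,g)=\tfrac12\mathcal C(M;f,g)+\tfrac12\mathcal C(M;g,f),\qquad L=2\Gamma(M,\cdot).$$
The diffusively scaled Boltzmann equation for $\mu+\varepsilon Mh$ is
$$\partial_th+\varepsilon^{-1}Th=\varepsilon^{-2}Lh+\varepsilon^{-1}\Gamma(h,h),\qquad h(0)=h_{\rm in}.\tag{1}$$

Write $\langle\cdot,\cdot\rangle$ and $|\cdot|_0$ for the inner product and norm of $L^2_v$, and set $|f|_\pm=|\langle v\rangle^{\pm\gamma/2}f|_0$. In terms of Fourier coefficients in $x$, the spaces $H^q=H^q_xL^2_v$ and $H^q_\pm$ have the norms
$$\|f\|_q^2=\sum_k\langle k\rangle^{2q}|f_k|_0^2,\qquad \|f\|_{q,\pm}^2=\sum_k\langle k\rangle^{2q}|f_k|_\pm^2 .$$

Let $P$ be the orthogonal projection of $L^2_v$ onto $\operatorname{span}\{M,v_iM,|v|^2M\}$, and let $f^\perp=f-Pf$. By the symmetries of the collision integral, $L$ is symmetric and commutes with $O(d)$, and $LP=PL=0$, $P\Gamma=0$. The only other input from kinetic theory is the classical coercivity inequality
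$$-\langle Lf,f\rangle\ge\lambda|f^\perp|_+^2,\qquad\lambda>0.\tag{2}$$
This is hypothesis (H3) of [3], and we assume it as well. It concerns functions of $v$ alone. It holds, for example, when $\inf b>0$; see [15] for explicit constants and more general $b$.

Write $Pf=\big(\rho+u\cdot v+\theta\frac{|v|^2-d}2\big)M$. We also use the orthogonal coordinates
$$Pf=[u,p,\zeta]:=\Big(u\cdot v+p\,\frac{|v|^2}{d+2}+\zeta\,\frac{|v|^2-d-2}{2}\Big)M,\qquad p=\rho+\theta,\quad\zeta=\frac{d\theta-2\rho}{d+2}.$$
With $\mathbb P$ the Leray projection, the incompressible and acoustic projections are
$$\Pi f=[\mathbb Pu,0,\zeta],\qquad Qf=[u-\mathbb Pu,p,0].$$
Both are defined to vanish on the mode $k=0$. Thus $Pf=\Pi f+Qf$ when $\int Pf\,dx=0$. A function $g=\Pi g$ has $\operatorname{div}u=0$, $\rho+\theta=0$ and $\zeta=\theta$. The Navier–Stokes–Fourier system for $g=[u,0,\theta]$ is
$$\partial_tu+\mathbb P\operatorname{div}(u\otimes u)=\nu\Delta u,\qquad\partial_t\theta+\operatorname{div}(\theta u)=\kappa\Delta\theta,\qquad\operatorname{div}u=0.\tag{3}$$
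The constants $\nu,\kappa>0$ are determined by $L$ in Lemma 4.

### 1.2. The theorem

**Theorem 1.** *Let $s>d/2$. There are $\eta,\tau,C_0>0$ with the following property. Let $0\le\delta\le1$, $r=s+\delta$, and*
$$h_{\rm in}\in H^r,\qquad\int Ph_{\rm in}\,dx=0,\qquad\|h_{\rm in}\|_s\le\eta .$$
*Below, $C$ may depend on $\|h_{\rm in}\|_r$, but not on $\varepsilon\in(0,1]$.*

**(i)** *Equation (1) has a unique solution $h_\varepsilon\in C([0,\infty);H^s)\cap L^2_{\rm loc}([0,\infty);H^s_+)$. System (3) has a global solution $g=\Pi g$ with $g(0)=\Pi h_{\rm in}$, and*
$$\|h_\varepsilon(t)\|_r+\|g(t)\|_r\le C_0e^{-\tau t}\|h_{\rm in}\|_r .$$

**(ii)** *As $\varepsilon\to0$, $h_\varepsilon\to g$ weakly-$*$ in $L^\infty(0,\infty;H^r)$. Moreover,*
$$\sup_{0\le t\le\infty}\Big\|\int_0^t(h_\varepsilon-g)\,dt'\Big\|_r+\|\Pi h_\varepsilon-g\|_{L^2(0,\infty;H^r)}\le C\varepsilon .$$

**(iii)** *If $Qh_{\rm in}=0$, that is, $\operatorname{div}u_{\rm in}=0$ and $\rho_{\rm in}+\theta_{\rm in}=0$, then*
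$$\|h_\varepsilon-g\|_{L^2(0,\infty;H^r)}\le C\varepsilon .$$
*Conversely, if $h_\varepsilon\to g$ in $L^2(0,t_1;H^0)$ for some $t_1>0$, then $Qh_{\rm in}=0$.*

**(iv)** *If $Qh_{\rm in}=0$ and $h_{\rm in}^\perp=0$, then*
$$\sup_{t\ge0}\|h_\varepsilon(t)-g(t)\|_s\le C\varepsilon^\delta .$$
*Both conditions are necessary for convergence uniformly in time.*

**(v)** *If $Ph_{\rm in}\ne0$, the order $\varepsilon$ is optimal for the time integral in (ii) and for the estimate in (iii).*

This contains the main theorem of Briant [3, Theorem 2.5], where the rates are $\sqrt{\varepsilon|\ln\varepsilon|}$ and $\varepsilon^{\min(\delta,1/2)}$. His smallness assumption also involves velocity derivatives, and it implies ours. Section 6 shows that under his assumption the solution has his velocity regularity too.

Three points in the formulation of [3] need comment.

- The condition $\int Ph_{\rm in}\,dx=0$ is inherited there from the existence theorem, Theorem 2.3. It cannot be dropped: a small nonzero multiple of $M$ is a stationary solution with $\rho+\theta\ne0$.
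- Theorem 2.5 lists $h_{\rm in}^\perp=0$ among the necessary conditions for convergence in $L^2_t$. That clause is false, as (iii) shows for any small nonzero datum with $Ph_{\rm in}=0$. Parts (iii) and (iv) give the correct necessary conditions.
- The initial temperature of the limit is $(d\theta_{\rm in}-2\rho_{\rm in})/(d+2)$, as in [8]. The formula printed after Theorem 2.5 is the case $d=2$.

### 1.3. Previous proofs and what is new

There are three established approaches to this limit for strong solutions.

*Spectral analysis.* Bardos and Ukai [2] use the Ellis–Pinsky decomposition [7] of the semigroup generated by $L-iv\cdot k$. Briant [3] combines this decomposition with hypocoercive estimates in $H^s_{x,v}$, a weak convergence theorem, and Guo's remainder estimates [10]. The spectral method was developed further by Gallagher and Tristani [8], Gervais and Lods [9], and Carrapatoso, Gallagher and Tristani [4]. Those papers reach large data, other kernels or lower regularity, which we do not consider. On the torus, [4, 8] treat well-prepared data. It is remarked in [8] that the rate $\varepsilon^{1/2}$ obtainable there is probably not optimal. Li and Zhong [13] obtain the rate $\varepsilon$ up to logarithms by spectral analysis, for the relativistic equation in $\mathbb R^3$.

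*Asymptotic expansions* [6, 10] give rates for smoother, suitably prepared data.

*Energy estimates and compactness* [11] avoid spectral analysis but give no rate.

What is new here is a proof of the whole quantitative theorem, ill-prepared data included, directly from (2). It uses no eigenvalue or projector expansion, no remainder theorem for a Hilbert expansion, and no compactness argument as $\varepsilon\to0$. It has three steps.

1. The mixed term of Mouhot and Neumann [16], with its microscopic block deleted, is an explicit compensating function in the sense of Kawashima [12]. It gives all the uniform bounds (§3).
2. One moment identity reduces (1) to a fluid system with an $O(\varepsilon)$ error (§5.1).
3. Two explicit correctors decouple the incompressible and acoustic parts of that system (§§5.2–5.3).

The moment computations go back to Bardos, Golse and Levermore [1]. The cancellation of the acoustic self-interaction is due to Lions and Masmoudi [14]. Correctors for fast oscillations are classical [17], and Cheng [5] obtained an $O(\varepsilon)$ rate for the slow part of low Mach number Euler flows by related ideas. I know of no earlier proof of the optimal rate in (ii) for general periodic data.

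**Conventions.** Constants in $\lesssim$ depend only on $d,B,s$. Constants in $O(\cdot)$ may also depend on $\|h_{\rm in}\|_r$. We fix a sufficiently small $\tau>0$, depending only on $d$ and $B$, and write
$$\|f\|_{L^pX}=\|e^{\tau t}f\|_{L^p(0,\infty;X)} .$$
In particular, $L^2X\subset L^1(0,\infty;X)$. On the finite-dimensional range of $P$, all velocity norms are equivalent.

## 2. Elementary facts about collisions

**Lemma 2.**

(a) *We have $|\mathcal C(\varphi;f,g)|_-\lesssim|\varphi|_+\big(|f|_0|g|_++|f|_+|g|_0\big)$, and the same bound holds for the gain and loss terms separately. In particular, $|Lf|_-\lesssim|f^\perp|_+$.*

(b) *If $\psi$ is a Schwartz function with $P\psi=0$, there is a unique $\chi=L^{-1}\psi$ with $|\chi|_+<\infty$, $P\chi=0$ and $L\chi=\psi$. It satisfies $\langle v\rangle\chi\in L^2_v$.*

(c) *If $f=Pf$, then $\Gamma(f,f)=-\frac12L(f^2/M)$.*

*Proof.* (a) Use Cauchy–Schwarz and the pre/post-collisional change of variables:
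$$\iiint B|\varphi_*\psi|\,\big(|f'_*g'|+|f_*g|\big)\le2\Big(\iiint B|\varphi_*\psi|^2\Big)^{1/2}\Big(\iiint B|f_*g|^2\Big)^{1/2}.$$
Conclude by $B\lesssim\langle v\rangle^\gamma+\langle v_*\rangle^\gamma$ and duality.

(b) Existence and uniqueness follow from (a), (2) and the Lax–Milgram lemma. For $\ell=\min(|v|,n)$,
$$L(\ell\chi)-\ell\psi=\iint BM_*\big(M'_*\chi'(\ell'-\ell)+M'\chi'_*(\ell'_*-\ell)-M\chi_*(\ell_*-\ell)\big)\,dv_*\,d\sigma .$$
Since $v+v_*=v'+v'_*$, the three differences are bounded by $\langle v_*\rangle\langle v'_*\rangle$, $\langle v_*\rangle\langle v'\rangle$ and $\langle v_*\rangle\langle v\rangle$ respectively. So (a), with $\langle v\rangle M$ in place of $M$, bounds $|L(\ell\chi)|_-$ uniformly in $n$. By (2), $|(\ell\chi)^\perp|_+$ is bounded. Also $|P(\ell\chi)|_0\lesssim|\chi|_0$. Let $n\to\infty$.

(c) Write $f=M\phi$. Squaring $\phi'+\phi'_*=\phi+\phi_*$ gives
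$$\phi'\phi'_*-\phi\phi_*=-\tfrac12\big((\phi')^2+(\phi'_*)^2-\phi^2-\phi_*^2\big).$$
Multiply by $BM\mu_*$ and integrate in $v_*$ and $\sigma$. ∎

We use the standard product estimates for scalar functions on $\mathbb T^d$, valid for $s>d/2$:
$$\begin{aligned}\|fg\|_q&\lesssim\|f\|_q\|g\|_s+\|f\|_s\|g\|_q&&(0\le q\le s+2),\\ \|fg\|_{q_1+q_2-s}&\lesssim\|f\|_{q_1}\|g\|_{q_2}&&(q_1,q_2\le s\le q_1+q_2).\end{aligned}\tag{4}$$
They transfer to $\Gamma$ by Lemma 2(a): apply them to the scalar functions with Fourier coefficients $|f_k|_0$, $|g_k|_+$, and so on. In particular,
$$\|\Gamma(f,g)\|_{q,-}\lesssim\|f\|_q\|g\|_{s,+}+\|f\|_s\|g\|_{q,+}+(f\leftrightarrow g).\tag{5}$$

## 3. Uniform bounds

Let $m$ be the Fourier multiplier $m_k=\min(\langle k\rangle,1/\varepsilon)\ge1$.

**Lemma 3.** *Let $f(0)\in H^q$ and $S\in L^2H^q_-$, with $\int Pf(0)\,dx=0$ and $PS=0$. Then*
$$\partial_tf+\varepsilon^{-1}Tf=\varepsilon^{-2}Lf+\varepsilon^{-1}S\tag{6}$$
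*has a unique solution in $C_tH^q\cap L^2_{\rm loc}H^q_+$, and*
$$\|f\|_{L^\infty H^q}+\|mf\|_{L^2H^q_+}+\varepsilon^{-1}\|f^\perp\|_{L^2H^q_+}\lesssim\|f(0)\|_q+\|S\|_{L^2H^q_-}.\tag{7}$$

*Proof.* Fix a mode $k$ and drop the index. Since $iv\cdot k$ is skew, Galerkin approximation by Hermite functions gives a solution with $|f|_+\in L^2_{\rm loc}$. For any such solution and almost every $v$, (6) is a scalar ODE in $t$. Multiplying it by $\bar f$ and integrating gives continuity in $L^2_v$ and the energy identity. By (2) and $PS=0$,
$$\frac d{dt}|f|_0^2+\frac\lambda{\varepsilon^2}|f^\perp|_+^2\le\frac1\lambda|S|_-^2 .\tag{8}$$
This gives uniqueness. It also settles the mode $k=0$, where $Pf=0$ for all time.

For $k\ne0$, let $\omega=k/|k|$, $v_\omega=v\cdot\omega$, $\partial_\omega=\omega\cdot\nabla_v$, and
$$K=\partial_\omega P+P\partial_\omega(1-P).$$
The operator $K$ is skew-adjoint and has finite rank. Its range consists of Schwartz functions, and $|\langle v\rangle Kf|_0\lesssim|f|_0$. Since $KP=\partial_\omega P$, integration by parts gives
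$$-2\operatorname{Re}\langle v_\omega Pf,KPf\rangle=|Pf|_0^2 .$$
Hence $-2\operatorname{Re}\langle v_\omega f,Kf\rangle\ge|f|_0^2-C|f|_0|f^\perp|_0$.

Put $I=\varepsilon m^2|k|^{-1}\langle f,iKf\rangle$. It is real, and $|I|\lesssim|f|_0^2$. Using (6), $m\lesssim|k|$ and $m\le1/\varepsilon$, we get
$$\begin{aligned}\frac{dI}{dt}&\ge m^2|f|_0^2-Cm^2|f|_0|f^\perp|_0-Cm|f|_0\big(\varepsilon^{-1}|f^\perp|_++|S|_-\big)\\&\ge\tfrac12m^2|f|_0^2-C\big(\varepsilon^{-2}|f^\perp|_+^2+|S|_-^2\big).\end{aligned}$$
For a small fixed $c_1>0$, the quantity $\mathcal E=|f|_0^2-c_1I$ is comparable to $|f|_0^2$. By (8) and $|f|_+\lesssim|f|_0+|f^\perp|_+$, there is $c_2>0$ such that
$$\frac{d\mathcal E}{dt}+c_2\big(m^2|f|_+^2+\varepsilon^{-2}|f^\perp|_+^2\big)\lesssim|S|_-^2 .$$
Multiply by $e^{2\tau t}\langle k\rangle^{2q}$, integrate in time and sum over $k$. The extra term $2\tau\mathcal E$ is absorbed because $m\ge1$. ∎

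**Construction of $h_\varepsilon$.** Let $X^q=L^\infty H^q\cap L^2H^q_+$. Set $h^0=0$, and let $h^{n+1}$ solve (6) with datum $h_{\rm in}$ and $S=\Gamma(h^n,h^n)$. By (5) and (7), for $q\in\{s,r\}$,
$$\begin{aligned}\|h^{n+1}\|_{X^q}&\lesssim\|h_{\rm in}\|_q+\|h^n\|_{X^s}\|h^n\|_{X^q},\\ \|h^{n+1}-h^n\|_{X^s}&\lesssim\|h^n+h^{n-1}\|_{X^s}\|h^n-h^{n-1}\|_{X^s}.\end{aligned}$$
For $\eta$ small, induction gives $\|h^n\|_{X^q}\lesssim\|h_{\rm in}\|_q$, and the sequence converges in $X^s$ to a solution $h=h_\varepsilon$. Applying (7) once more,
$$\|h\|_{L^\infty H^q}+\|mh\|_{L^2H^q_+}+\varepsilon^{-1}\|h^\perp\|_{L^2H^q_+}+\|\Gamma(h,h)\|_{L^2H^q_-}\lesssim\|h_{\rm in}\|_q,\qquad q\in\{s,r\}.\tag{9}$$

Suppose another solution in the class of Theorem 1(i) agrees with $h$ at time $t_0$. On a short interval after $t_0$ both have small $X^s$ norm, so the same contraction estimate shows that they agree there. This proves uniqueness.

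## 4. The fluid operators

Let $(\phi_\alpha)$ be a real orthonormal basis of the range of $P$, and let $\chi_{i\alpha}=L^{-1}(v_i\phi_\alpha)^\perp$. Define
$$Rf=\sum_{i,\alpha}\partial_{x_i}\langle f,\chi_{i\alpha}\rangle\,\phi_\alpha ,$$
which is the operator $PTL^{-1}(1-P)$. By the symmetry of $L$ and Lemma 2(b),
$$RP=0,\qquad RLf=PTf^\perp,\qquad\|Rf\|_{q-1}\lesssim\|f\|_{q,-},\qquad\|RTf\|_{q-2}\lesssim\|f\|_q .\tag{10}$$
On functions with values in the range of $P$, define
$$A=PTP,\qquad D=RT,\qquad N(f,g)=R\,\Gamma(f,g).$$
These are the acoustic, diffusion and convection operators. The operator $A$ is skew-adjoint of order one, and $D$ has order two. By (4) and (10),
$$\|N(f,g)\|_{q-1}\lesssim\|f\|_q\|g\|_{\max(q,s)}\qquad(0\le q\le s+2).\tag{11}$$

**Lemma 4.** *Let $c^2=(d+2)/d$.*

(a) *$A[u,p,\zeta]=[\nabla p,c^2\operatorname{div}u,0]$. Hence $A\Pi=\Pi A=0$, and $A$ is invertible on the range of $Q$, with $\|A^{-1}Qf\|_{q+1}\lesssim\|f\|_q$.*

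(b) *On the ranges of $\Pi$ and of $Q$, the symbol of $D$ satisfies $\langle D_kf_k,f_k\rangle\gtrsim|k|^2|f_k|_0^2$. There are $\nu,\kappa>0$ such that $\Pi D[u,0,\zeta]=-[\nu\Delta u,0,\kappa\Delta\zeta]$ when $\operatorname{div}u=0$.*

(c) *For $f=[u,p,\zeta]$ and $\theta=\zeta+2p/(d+2)$,*
$$\Pi N(f,f)=-[\mathbb P\operatorname{div}(u\otimes u),\,0,\,\operatorname{div}(\theta u)].$$

(d) *Let $W$ be the symmetric bilinear map defined by*
$$W(f,f)=\Pi\Big[\frac{pu}{c^2},\,0,\,\frac{|u|^2+c^{-2}p^2}{d+2}\Big].$$
*If $a=Qa$, then $\Pi N(a,a)=-2W(a,Aa)$.*

*Proof.* We use isotropy and the moments $\int|v|^{2n}\mu\,dv=d,\ d(d+2),\ d(d+2)(d+4)$ for $n=1,2,3$. The coordinates $u,p,\zeta$ of $Pf$ are the moments of $f$ against
$$vM,\qquad\frac{|v|^2}{d}M,\qquad\frac{|v|^2-d-2}{d+2}M .$$
Taking these moments of $T[u,p,\zeta]$ gives (a).

(b) For $f$ in the range of $P$ and $k\ne0$, put $\psi=((v\cdot k)f)^\perp$. Then $\langle D_kf,f\rangle=-\langle L^{-1}\psi,\psi\rangle$, which is positive unless $\psi=0$.

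Suppose $\psi=0$ and write $f=(\alpha_0+u\cdot v+\alpha_2|v|^2)M$. The cubic term of $(v\cdot k)f$ forces $\alpha_2=0$. Next, $(v\cdot k)(u\cdot v)$ must be a multiple of $|v|^2$. It vanishes on $k^\perp\ne\{0\}$, so $u=0$. Thus $f$ is a multiple of $M=[0,1,-2/(d+2)]$, and $M$ lies in neither range. The lower bound follows by homogeneity and rotation invariance.

The symbol of $\Pi D\Pi$ commutes with every orthogonal map fixing $k$. It therefore does not couple $u\in k^\perp$ with $\zeta$, and it is scalar on each. By homogeneity and rotation invariance, the two scalars are $\nu|k|^2$ and $\kappa|k|^2$.

(c) Lemma 2(c), (10) and $\Pi TP=0$ give $\Pi N(f,f)=-\frac12\Pi T(f^2/M)$. The required fluxes are
$$\frac12\int v_iv_jf^2\,dv=u_iu_j+(\text{a scalar})\,\delta_{ij},\qquad\frac12\int v_j\frac{|v|^2-d-2}{d+2}f^2\,dv=\theta u_j .$$
The scalar contributes a gradient, which $\mathbb P$ removes.

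(d) Here $a=[u,p,0]$, where $u$ is a gradient, and $\theta=2p/(d+2)$. By (a),
$$2W(a,Aa)=\Pi\big[u\operatorname{div}u+c^{-2}p\nabla p,\ 0,\ \operatorname{div}(\theta u)\big].$$
Both $p\nabla p$ and $\operatorname{div}(u\otimes u)-u\operatorname{div}u=\frac12\nabla|u|^2$ are gradients. Now compare with (c). ∎

Let $Y^q=L^\infty H^q\cap L^2H^{q+1}$, and let $E$ be either $\Pi$ or $Q$. By Lemma 4(b) and the skewness of $A$, the energy estimate on each mode gives, for $z=Ez$,
$$\|z\|_{Y^q}\lesssim\|z(0)\|_q+\|\partial_tz+\varepsilon^{-1}Az+EDz\|_{L^2H^{q-1}}.\tag{12}$$

**Construction of $g$.** By Lemma 4(b,c), system (3) is exactly
$$\partial_tg+\Pi Dg=\Pi N(g,g),\qquad g=\Pi g.\tag{13}$$
Run the iteration of §3 with datum $\Pi h_{\rm in}$, using (12) in place of (7) and bounding $N$ by (5) and (10). It gives a solution, continuous in $H^s$, with
$$\|g\|_{Y^q}\lesssim\|h_{\rm in}\|_q,\qquad q\in\{s,r\}.\tag{14}$$
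Together with (9), this proves Theorem 1(i).

## 5. The limit

### 5.1. Reduction to a fluid system

Write $h=h_\varepsilon$, and apply $P+\varepsilon R$ to (1). This is legitimate on each mode by Lemma 2(b). Since $RLh=PTh^\perp$, the singular microscopic flux cancels, and we obtain the exact identity
$$\partial_t(P+\varepsilon R)h+\varepsilon^{-1}APh+RTh=R\,\Gamma(h,h).\tag{15}$$
Let $J$ be the projection onto the modes $\langle k\rangle\le1/\varepsilon$, and set
$$w=J(P+\varepsilon R)h,\qquad F=\partial_tw+\varepsilon^{-1}Aw .$$
Thus $w$ is a mean-zero trigonometric polynomial with values in the range of $P$, locally absolutely continuous in time.

**Lemma 5.** *We have $\|w\|_{L^\infty H^s}\lesssim\eta$, and*
$$w=O(1)\ \text{in }Y^r,\qquad F=O(1)\ \text{in }L^2H^{r-1},\tag{16}$$
$$w-Ph=O(\varepsilon)\ \text{in }Y^{r-1},\qquad w-h=O(\varepsilon)\ \text{in }L^2H^r_+,\tag{17}$$
$$\partial_tw+\varepsilon^{-1}Aw+Dw-N(w,w)=O(\varepsilon)\ \text{in }L^2H^{r-2}.\tag{18}$$

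*Proof.* By (9), $Jh=O(1)$ in $Y^r$, while $(1-J)h$ and $h^\perp$ are $O(\varepsilon)$ in $L^2H^r_+$. Also
$$\varepsilon\|Jf\|_{q+1}\le\|f\|_q,\qquad\|(1-J)f\|_{q-1}\le\varepsilon\|f\|_q .$$
Hence $\|w\|_q\lesssim\|Jh\|_q$, which gives the bounds on $w$.

Next, $w-Ph=\varepsilon JRh^\perp-(1-J)Ph$. So at every time, including $t=0$,
$$\|w-Ph\|_{r-1}\lesssim\varepsilon\|h\|_r,\qquad\|w-Ph\|_r\lesssim\|h^\perp\|_r+\|(1-J)h\|_r .$$
This proves (17).

By (15), $F=J\big(ARh-RTh+R\Gamma(h,h)\big)$. This is $O(1)$ in $L^2H^{r-1}$ by (9) and (10). The left side of (18) therefore equals
$$JARh^\perp+RTJ(w-h)-(1-J)R\Gamma(h,h)+R\big(\Gamma(h,h)-\Gamma(w,w)\big).$$
The first three terms are $O(\varepsilon)$ in $L^2H^{r-2}$ by the bounds above. For the last, write
$$\Gamma(h,h)-\Gamma(w,w)=\Gamma(h-w,h-w)+2\Gamma(h-w,w).$$
Since $w=Pw$, (5) bounds the $H^r_-$ norm of this by a constant times $(\|h\|_r+\|w\|_r)\|h-w\|_{r,+}$. Now use (17). ∎

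Split $w=y+a$, with $y=\Pi w$ and $a=Qw$. Put $\tilde a=A^{-1}a$ and $\tilde F=A^{-1}QF$. The definition of $F$ gives
$$\partial_ty=\Pi F,\qquad\varepsilon\partial_ta=-Aa+\varepsilon QF,\qquad a=-\varepsilon\partial_t\tilde a+\varepsilon\tilde F .\tag{19}$$
By (16) and Lemma 4(a),
$$y,a=O(1)\ \text{in }Y^r,\qquad\tilde a=O(1)\ \text{in }Y^{r+1},\qquad\tilde F=O(1)\ \text{in }L^2H^r .\tag{20}$$
In the evolution equations of the next two subsections, $O(\varepsilon)$ refers to the norm of $L^2H^{r-2}$. Note that $0<r-1\le s$, so (11) gives
$$\|N(f_1,f_2)\|_{r-2}\lesssim\|f_1\|_{r-1}\|f_2\|_s .\tag{21}$$

### 5.2. The incompressible part

Apply $\Pi$ to (18):
$$\partial_ty+\Pi Dy-\Pi N(y,y)=\Pi\big(N(a,a)+2N(y,a)-Da\big)+O(\varepsilon).\tag{22}$$
Up to $O(\varepsilon)$, the right side is $\varepsilon$ times a time derivative. Indeed, let
$$G=W(a,a)+\Pi\big(D\tilde a-2N(y,\tilde a)\big).$$
By (4), (11) and (20), $G=O(1)$ in $Y^{r-1}$. By (19) and Lemma 4(d),
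$$\begin{aligned}\varepsilon\partial_tG={}&\Pi\big(N(a,a)+2N(y,a)-Da\big)\\&+\varepsilon\Big\{2W(a,QF)+\Pi\big(D\tilde F-2N(y,\tilde F)-2N(\Pi F,\tilde a)\big)\Big\}.\end{aligned}$$
The expression in braces is $O(1)$ in $L^2H^{r-2}$, by (4), (16), (20) and (21). So is $DG$.

Subtracting (13) from (22), we find that $z=y-g-\varepsilon G$ satisfies
$$\partial_tz+\Pi Dz=\Pi N(y-g,y+g)+O(\varepsilon).$$
Moreover, $\|z(0)\|_{r-1}\le C\varepsilon$ by (17). Then (12), (14) and (21) yield
$$\|y-g\|_{Y^{r-1}}\lesssim C\varepsilon+\eta\|y-g\|_{Y^{r-1}} .$$
The constant multiplying $\eta$ does not depend on the datum. For $\eta$ small we conclude that
$$\|y-g\|_{Y^{r-1}}\le C\varepsilon .\tag{23}$$

### 5.3. The acoustic part

Apply $Q$ to (18):
$$\partial_ta+\varepsilon^{-1}Aa+QDa=QN(a,2y+a)+AG_1+O(\varepsilon),\qquad G_1:=A^{-1}Q\big(N(y,y)-Dy\big).$$
By (11) and (20), $G_1=O(1)$ in $Y^{r-1}$. By (16), (19) and (21),
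$$\partial_tG_1=A^{-1}Q\big(2N(\Pi F,y)-D\Pi F\big)=O(1)\quad\text{in }L^2H^{r-2}.$$
Hence $z=a-\varepsilon G_1$ satisfies
$$\partial_tz+\varepsilon^{-1}Az+QDz=QN(a,2y+a)+O(\varepsilon).$$
Apply (12) and absorb the quadratic term as before. This gives
$$\|a\|_{Y^{r-1}}\le C\big(\|Qh_{\rm in}\|_{r-1}+\varepsilon\big).\tag{24}$$

### 5.4. Proof of Theorem 1(ii)–(v)

We use the decomposition
$$h-g=(h-w)+(y-g)+a .\tag{25}$$
By (17) and (23), the first two terms are $O(\varepsilon)$ in $L^2H^r$, and hence in $L^1(0,\infty;H^r)$.

**(ii)** Applying $\Pi$ to (25) gives the bound on $\Pi h-g$. By (19),
$$\int_0^ta\,dt'=\varepsilon\Big(\tilde a(0)-\tilde a(t)+\int_0^t\tilde F\,dt'\Big).$$
By (20), this is $O(\varepsilon)$ in $H^r$, uniformly for $t\le\infty$. The bound on the time integral follows. Finally, $h-g$ is bounded in $L^\infty(0,\infty;H^r)$, and step functions are dense in $L^1(0,\infty;H^r)$. This gives the weak-$*$ convergence.

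**(iii)** If $Qh_{\rm in}=0$, combine (24) and (25).

Conversely, suppose $h_\varepsilon\to g$ in $L^2(0,t_1;H^0)$. By (25), $a\to0$ in that space. Since $A$ is skew, (19) and (16) give
$$\|a(0)\|_0\le\|a(t)\|_0+\int_0^t\|F\|_0\,dt'\le\|a(t)\|_0+C\sqrt t .$$
Average over $t\in(0,t_0)$, where $t_0\le t_1$, and let $\varepsilon\to0$. Since $a(0)\to Qh_{\rm in}$ in $H^0$, we get $\|Qh_{\rm in}\|_0\le C\sqrt{t_0}$. Now let $t_0\to0$.

**(iv)** For any solution of (6),
$$\partial_tf^\perp+\varepsilon^{-1}Tf^\perp-\varepsilon^{-2}Lf^\perp=\varepsilon^{-1}\big(S+PTf-TPf\big).\tag{26}$$
Take $f=h$ and $S=\Gamma(h,h)$. The energy identity, (2), (5) and (9) give
$$\frac d{dt}\|h^\perp\|_{r-1}^2+\frac\lambda{\varepsilon^2}\|h^\perp\|_{r-1}^2\lesssim\|\Gamma(h,h)\|_{r,-}^2+\|h\|_r^2\le C\big(1+\|h^\perp\|_{r,+}^2\big).$$
We have $h^\perp(0)=0$ and $\int_0^\infty\|h^\perp\|_{r,+}^2\,dt\le C\varepsilon^2$. Gronwall's lemma therefore gives $\sup_t\|h^\perp\|_{r-1}\le C\varepsilon$.

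With (17), (23) and (24), this yields $\sup_t\|h-g\|_{r-1}\le C\varepsilon$. Interpolating with (i),
$$\|h-g\|_s\le\|h-g\|_{r-1}^\delta\|h-g\|_r^{1-\delta}\le C\varepsilon^\delta .$$
Necessity follows from continuity at $t=0$, because $h(0)-g(0)=Qh_{\rm in}+h_{\rm in}^\perp$ and the two terms are orthogonal.

**(v)** Apply $P$ to (1), integrate in time, and use $PTg=Ag=0$:
$$\varepsilon\big(Ph_{\rm in}-Ph(t)\big)=PT\int_0^t(h-g)\,dt' .$$
By (i), there is $t_1$, independent of $\varepsilon$, such that $\|Ph(t)\|_{s-1}\le\frac12\|Ph_{\rm in}\|_{s-1}$ for $t\ge t_1$. Hence
$$\Big\|\int_0^t(h-g)\,dt'\Big\|_s\gtrsim\varepsilon\|Ph_{\rm in}\|_{s-1}\qquad(t_1\le t\le\infty).$$
Cauchy–Schwarz on $(0,t_1)$ gives the lower bound in $L^2_t$. This completes the proof of Theorem 1. ∎

## 6. Velocity derivatives

Theorem 1 does not use this section. We include it to recover the regularity class of [3].

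Let $s>d/2$ be an integer. Put
$$[\![f]\!]^2=\sum_{|j|+|l|\le s}\|\partial_v^j\partial_x^lf\|_0^2,$$
the square of the $H^s_{x,v}$ norm, and define $[\![f]\!]_\pm$ in the same way from $\|\cdot\|_{0,\pm}$. For $\varepsilon\le\beta\le1$, let $n_\beta(f)=\|f\|_s+\beta[\![f]\!]$. Briant's norms $\mathcal H^s_\varepsilon$ and $\mathcal H^s_{\varepsilon\perp}$ are uniformly equivalent to $n_\varepsilon$ and $n_1$. So the next statement also gives, for the Boltzmann equation and up to equivalence of norms, the decay estimates of [3, Theorems 2.3 and 2.4].

**Proposition 6.** *There is $\eta'>0$, independent of $\varepsilon$ and $\beta$, with the following property. If $\int Ph_{\rm in}\,dx=0$ and $n_\beta(h_{\rm in})\le\eta'$, then $h_\varepsilon\in C([0,\infty);H^s_{x,v})$ and*
$$n_\beta(h_\varepsilon(t))\lesssim e^{-\tau t}n_\beta(h_{\rm in}).$$

*Proof.* The trilinear map $\mathcal C$ commutes with simultaneous translations in $v$, so it obeys Leibniz's rule. Lemma 2(a) and the second line of (4) give
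$$[\![\Gamma(f,g)]\!]_-\lesssim[\![f]\!]\,[\![g]\!]_++[\![f]\!]_+[\![g]\!].\tag{27}$$
For the same reason, $\big|[\partial_v^j,L]f\big|_-\lesssim\sum_{|j'|<|j|}|\partial_v^{j'}f|_+$.

Let $f$ solve (6). Let $\partial=\partial_v^j\partial_x^l$, with $|j|\ge1$ and $|j|+|l|\le s$, and apply $\partial$ to (26). The commutators $[\partial,T]$ and $[\partial,L]$ involve at most $s$ derivatives, fewer than $|j|$ of them in $v$. Since $|l|\le s-1$, we have $\|\partial(PT-TP)f\|_0\lesssim\|f\|_s$. Integration by parts in $v$ gives $\|P\partial f^\perp\|_0\lesssim\|f^\perp\|_s$. The energy identity and (2) therefore yield
$$\frac d{dt}\|\partial f^\perp\|_0^2+\frac\lambda{2\varepsilon^2}\|\partial f^\perp\|_{0,+}^2\lesssim[\![S]\!]_-^2+\|f\|_s^2+\frac1{\varepsilon^2}\sum_{\substack{|j'|<|j|\\|j'|+|l'|\le s}}\|\partial_v^{j'}\partial_x^{l'}f^\perp\|_{0,+}^2 .$$

Now induct on $|j|$, starting from (7). At each step the derivative exists: first replace the last $v$-derivative by a difference quotient, for which the same estimate holds uniformly. With the weight $e^{\tau t}$ in all time norms, we obtain
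$$\big\|[\![f^\perp]\!]\big\|_{L^\infty}+\varepsilon^{-1}\big\|[\![f^\perp]\!]_+\big\|_{L^2}\lesssim[\![f(0)]\!]+\big\|[\![S]\!]_-\big\|_{L^2}.$$
The energy identity also gives continuity in time.

Multiply this estimate by $\beta\ge\varepsilon$, add (7), and use $[\![Pf]\!]_+\lesssim\|f\|_s$. The result is
$$\|f\|_Z:=\|n_\beta(f)\|_{L^\infty}+\big\|[\![f]\!]_+\big\|_{L^2}\lesssim n_\beta(f(0))+\|S\|_{L^2H^s_-}+\beta\big\|[\![S]\!]_-\big\|_{L^2}.$$
For $S=\Gamma(f_1,f_2)$, the last two terms are $\lesssim\|f_1\|_Z\|f_2\|_Z$, by (5) and (27). So for $\eta'$ small the iteration of §3 converges in $Z$, and $\|h_\varepsilon\|_Z\lesssim n_\beta(h_{\rm in})$. ∎
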